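# Merging and Trimming: Short Proofs for Generalized Nested Logit Assortment Optimization with Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the generalized nested logit model, nests may share products, and finding a revenue-maximizing assortment is NP-hard. Wang, Rusmevichientong, and Topaloglu (2026) proved that the problem has a fully polynomial-time approximation scheme when the nest graph has bounded treewidth. We give a short proof of this theorem. We merge groups of products two at a time, keep a small list of assortments for each group, and bound the loss in each merge by one exchange inequality. The argument applies directly to the expected revenue and extends to a capacity constraint. The same merging lemma also gives their exact algorithm for product graphs of bounded treewidth.

**Key words:** Generalized nested logit model, assortment optimization, treewidth, approximation schemes

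## 1. Introduction

A firm that decides which products to offer needs a model of how its customers substitute among them. The nested logit model places similar products in a common nest, but it gives each product only one nest. The generalized nested logit model drops this restriction, so a flight can be grouped both with the flights that leave at the same time and with those that have the same cabin. The price is computational, because offering one product now changes the revenue of several nests.

Wang et al. (2026) show that assortment optimization under this model is already NP-hard with two nests. They describe the overlaps by a product graph and a nest graph. Bounded treewidth of the first graph yields an exact algorithm (their Theorem 4.4), and bounded treewidth of the second yields a fully polynomial-time approximation scheme, or FPTAS (their Theorem 5.3). We reprove both results, with the FPTAS as our main goal. Our contributions are as follows.

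**One lemma for both graphs:** Tree decompositions enter only through Lemma 3.1. It says that the products, or the nests, can be merged two groups at a time so that each group has a small boundary.

**An exact algorithm for the product graph:** Merging nests gives the exact algorithm, with a running time no larger than the original one (Theorem 4.2).

**A short proof of the FPTAS for the nest graph:** The original proof guesses the total weight of each nest, rounds the product weights relative to the guesses, and obtains a multidimensional knapsack problem. It solves this problem by a dynamic program that divides knapsack budgets among subtrees, with a second dynamic program inside each step. A fixed-point argument then transfers the guarantee to the expected revenue.

Our proof (Theorem 5.1) has no guesses, budgets, or fixed points. We store actual assortments, and when two of them look nearly the same from outside their group, we discard one. The proof consists of Lemma 3.1, an exchange inequality, and a count. A small change handles a capacity constraint, an extension that Wang et al. (2026) leave open (Corollary 5.4).

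### 1.1 Literature Review

We use the model of Wen and Koppelman (2001). For disjoint nests, Davis et al. (2014) solve the assortment problem in polynomial time, and Segev (2022) gives an FPTAS under a capacity constraint. Mittal and Schulz (2013) and Désir et al. (2022) give approximation schemes for logit models with a fixed number of customer segments or nests. For overlapping nests, Le and Mai (2024) and Pham and Mai (2026) develop integer programming methods. The closest work is Wang et al. (2026), to whom the two graphs and the two main theorems are due. We know of no other proof of these theorems.

Our tools are classical. Trimming the states of a dynamic program goes back to Ibarra and Kim (1975) and is treated in general by Woeginger (2000). Lampis (2014) and Angel et al. (2022) use geometric rounding and trimming over tree decompositions for other problems. Lemma 3.1 is a form of the bound on branchwidth in terms of treewidth of Robertson and Seymour (1991). Section 4 combines nonserial dynamic programming (Bertelè and Brioschi 1972) with a threshold argument in the style of Davis et al. (2014) and Gallego and Topaloglu (2014). In Lemma 5.3, we locate a sum by its largest term, as Wang et al. (2026) do in building their grid. What we add is the observation that trimming along a sequence of merges is all that the FPTAS requires.

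### 1.2 Organization

Section 2 states the problem, and Section 3 proves the merging lemma. Section 4 gives the exact algorithm. Section 5 gives the FPTAS and does not rely on Section 4. Section 6 concludes.

## 2. The Assortment Problem under the Generalized Nested Logit Model

The products are $N=\{1,\dots,n\}$ and the nests are $K=\{1,\dots,m\}$. Nest $k$ has a set of products $M_k\subseteq N$ and a parameter $\gamma_k\in(0,1]$. Product $i$ has revenue $f_i>0$ and preference weights $v_{ik}$, with $v_{ik}>0$ for $i\in M_k$ and $v_{ik}=0$ otherwise. Every product lies in some nest, and every nest is nonempty. Deleting empty nests and memberships of zero weight does not increase the treewidths below, so these conventions lose no generality.

Given numbers $r_1,\dots,r_n$ and an assortment $S\subseteq N$, put

$$
V_k(S)=\sum_{i\in S}v_{ik},\qquad W_k(S)=\sum_{i\in S}v_{ik}r_i,\qquad
\psi_k(S)=\frac{W_k(S)}{V_k(S)^{1-\gamma_k}},\qquad \Psi(S)=\sum_{k\in K}\psi_k(S),
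$$

where $\psi_k(S)=0$ if $V_k(S)=0$. Each quantity indexed by $k$ depends only on $S\cap M_k$. Taking $r_i=f_i$, the problem of maximizing the expected revenue is

$$
Z^*=\max_{S\subseteq N}\Pi(S),\qquad \Pi(S)=\frac{\Psi(S)}{1+\sum_{k\in K}V_k(S)^{\gamma_k}}. \tag{GNL-Assort}
$$

Wang et al. (2026) state their two theorems for the following auxiliary problem, in which the $r_i\ge 0$ are arbitrary:

$$
F^*=\max_{S\subseteq N}\Psi(S). \tag{Aux-Assort}
$$

We treat both problems. As in their analysis, arithmetic operations on real numbers, including powers, logarithms, and floors, have unit cost.

## 3. Product and Nest Graphs

A product is *overlapping* if it lies in at least two nests, and *nest-specific* otherwise. Let $\widehat M_k$ be the set of overlapping products in $M_k$.

**Product graph:** The vertices of $G_{\sf Prod}$ are the overlapping products, and two of them are adjacent if some nest contains both. Each $\widehat M_k$ is a clique of this graph.

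**Nest graph:** The vertices of $G_{\sf Nest}$ are the nests, and two of them are adjacent if some product lies in both. Each set ${\sf Nest}(i)=\{k: i\in M_k\}$ is a clique of this graph.

### 3.1 Tree Decompositions

A *tree decomposition* of a graph $G$ is a tree whose nodes $q$ carry sets ${\sf Bag}(q)$ of vertices, with two properties. First, each vertex lies in some bag, and the two ends of each edge lie in a common bag. Second, ${\sf Bag}(q)\cap{\sf Bag}(q')\subseteq{\sf Bag}(p)$ whenever $p$ is on the path from $q$ to $q'$. Its *width* is the largest bag size minus one, and the *treewidth* ${\sf tw}(G)$ is the least possible width.

To find a decomposition, we use the algorithm of Korhonen (2021). Given a graph on $\nu$ vertices and an integer $t$, it takes time $2^{O(t)}\nu$ and either returns a decomposition of width at most $2t+1$ or certifies that the treewidth exceeds $t$. Trying $t=0,1,2,\dots$ gives bags of size at most $2\,{\sf tw}(G)+2$ in time $2^{O({\sf tw}(G)+1)}\nu$.

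### 3.2 Merge Sequences

Let $(H_x)_{x\in I}$ be a nonempty finite family of cliques of $G$. The *boundary* of a group $X\subseteq I$ is

$$
\partial X=\Big(\bigcup_{x\in X}H_x\Big)\cap\Big(\bigcup_{x\in I\setminus X}H_x\Big).
$$

Note that $\partial(X\cup Y)\subseteq\partial X\cup\partial Y$. A *merge sequence* starts from the partition of $I$ into singletons and, $|I|-1$ times, replaces two groups $X$ and $Y$ by $X\cup Y$.

**Lemma 3.1 (Merging with Small Boundaries).** *From a tree decomposition of $G$ with bags of size at most $b$, we can construct a merge sequence in which $|\partial X\cup\partial Y|\le b$ at every merge.*

*Proof:* We first recall why every nonempty clique lies in a bag. Root the tree, and let ${\sf top}(u)$ be the highest node whose bag contains the vertex $u$. Choose $u$ in the clique with ${\sf top}(u)$ as deep as possible. Any other vertex $u'$ of the clique shares a bag with $u$, at a node that descends from both ${\sf top}(u)$ and ${\sf top}(u')$. The path from this node to ${\sf top}(u')$ contains ${\sf top}(u)$, so $u'\in{\sf Bag}({\sf top}(u))$.

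Place each singleton $\{x\}$ at a node whose bag contains $H_x$. We maintain the invariant that a group $X$ placed at node $q$ satisfies $\partial X\subseteq{\sf Bag}(q)$. Merging two groups at the same node preserves the invariant and satisfies the required bound.

Take a leaf $q$, with neighbor $p$. If there are groups at $q$, merge them until a single group $X$ remains. Each $u\in\partial X$ also lies in the boundary of another group, which sits at a node $q'\ne q$. The path from $q$ to $q'$ contains $p$, so $u\in{\sf Bag}(p)$. We may therefore move $X$ to $p$. Delete $q$ and repeat. When one node is left, merge all the groups there. ∎

For each group and each vertex, we store the number of cliques of the group that contain the vertex. In both of our applications, this gives all the boundaries in $O(mn)$ operations, beyond the time to read the decomposition.

**Example 3.2 (Parallel Flights).** In an example of Wang et al. (2026), each flight has an economy and a business product, and there is a nest for each flight and for each cabin. Take $I=N$ and $H_i={\sf Nest}(i)$. First merge the two products of each flight, and then merge the flights in any order. The boundary of every group formed contains at most the two cabin nests, however many flights there are.

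## 4. An Exact Algorithm When the Product Graph Has Bounded Treewidth

### 4.1 Nest-Specific Products

Fix an ordering of $M_k\setminus\widehat M_k$ by nonincreasing $r_i$, and let $\mathcal O_k$ be the collection of its initial segments, including the empty one. Call $S$ *revenue-ordered* if $S\cap(M_k\setminus\widehat M_k)\in\mathcal O_k$ for every $k$. The next lemma plays the role of Theorem 4.1 of Wang et al. (2026).

**Lemma 4.1 (Revenue Ordering).** *For any real $r_1,\dots,r_n$, some maximizer of $\Psi$ is revenue-ordered.*

*Proof:* Take a maximizer $S$. Deleting all products with $r_i<0$ makes each $W_k$ nonnegative and no smaller, and makes each $V_k$ no larger. It therefore lowers no $\psi_k$, and we may assume that $S$ has no such product.

Consider the nests in turn, writing $V=V_k(S)$ and $W=W_k(S)\ge0$. If $V=0$, there is nothing to change. Otherwise, let $\tau=(1-\gamma_k)W/V\ge 0$, and replace the nest-specific products of nest $k$ in $S$ by $\{i\in M_k\setminus\widehat M_k: r_i>\tau\}\in\mathcal O_k$. No other nest is affected. The new set maximizes $\sum_i v_{ik}(r_i-\tau)$ over the subsets of $M_k\setminus\widehat M_k$, so the new sums satisfy $W'-\tau V'\ge W-\tau V$. By the weighted arithmetic–geometric mean inequality, if $V'>0$, then

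$$
W'\ \ge\ W\Big(\gamma_k+(1-\gamma_k)\frac{V'}{V}\Big)\ \ge\ W\Big(\frac{V'}{V}\Big)^{1-\gamma_k},
$$

so $\psi_k$ does not decrease. If $V'=0$, then $0=W'\ge\gamma_kW$, so $\psi_k$ is zero both before and after the change. ∎

### 4.2 A Dynamic Program That Merges Nests

Theorem 4.4 of Wang et al. (2026) solves Aux-Assort in $O(mn^22^w)$ operations from a decomposition of width $w$ with at most $n$ nodes. The following theorem contains that bound.

**Theorem 4.2 (Exact Algorithm).** *Given a tree decomposition of $G_{\sf Prod}$ of width $w$ with at most $n$ nodes, we can solve Aux-Assort in $O(mn2^w+n\log n)$ operations and GNL-Assort in $O(m^2n^24^w)$ operations.*

*Proof:* For $U\subseteq\widehat M_k$, let $\varphi_k(U)=\max_{A\in\mathcal O_k}\psi_k(U\cup A)$. Apply Lemma 3.1 with $I=K$ and $H_k=\widehat M_k$. For a group $X$ of nests, write $\widehat M(X)=\bigcup_{k\in X}\widehat M_k$. For $T\subseteq\partial X$, define

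$$
J_X(T)=\max\Big\{\sum_{k\in X}\varphi_k(S\cap\widehat M_k)\ :\ S\subseteq\widehat M(X),\ S\cap\partial X=T\Big\}.
$$

Then $J_{\{k\}}=\varphi_k$ because $\partial\{k\}=\widehat M_k$, and $J_K(\varnothing)=F^*$ by Lemma 4.1.

For disjoint groups $X$ and $Y$, every product in $\widehat M(X)\cap\widehat M(Y)$ lies in $\partial X\cap\partial Y$. Once the offered subset $U$ of $\partial X\cup\partial Y$ is fixed, the two groups can thus be optimized separately, which gives

$$
J_{X\cup Y}(T)=\max\big\{J_X(U\cap\partial X)+J_Y(U\cap\partial Y)\ :\ U\subseteq\partial X\cup\partial Y,\ U\cap\partial(X\cup Y)=T\big\}.
$$

After sorting the products, running sums give each table $\varphi_k$ in $O(n2^w)$ operations. Each of the $m-1$ merges fills its table in one pass over at most $2^{w+1}$ sets $U$, which also takes $O(n2^w)$ operations. Tracing back the maximizers gives an optimal assortment for Aux-Assort.

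We turn to GNL-Assort. If $\Psi$ is formed with $r_i=f_i-Z^*$, then

$$
\Psi(S)-Z^*=\Big(1+\sum_{k\in K}V_k(S)^{\gamma_k}\Big)\big(\Pi(S)-Z^*\big).
$$

The maximizers of this $\Psi$ are therefore the maximizers of $\Pi$. By Lemma 4.1, one of them is revenue-ordered, with the products ordered by $f_i$.

Encode a revenue-ordered $S$ by the indicators of the events $S\cap M_k=U\cup A$, for $k\in K$, $U\subseteq\widehat M_k$, and $A\in\mathcal O_k$. The numerator and denominator of $\Pi$ are affine in these indicators. The dynamic program above only adds and compares the numbers $\psi_k(U\cup A)$, so it maximizes any linear function of the indicators in $p=O(mn2^w)$ steps. Megiddo (1979) proves that if linear functions can be optimized over a set by an algorithm using $O(p)$ additions and comparisons, then a ratio of affine functions with positive denominator can be optimized over that set in $O(p^2)$ operations. This gives the second bound. ∎

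## 5. An FPTAS When the Nest Graph Has Bounded Treewidth

### 5.1 The Main Result and the Algorithm

**Theorem 5.1 (FPTAS).** *For every $\epsilon\in(0,1)$, we can compute a $(1-\epsilon)$-approximate solution to Aux-Assort, and likewise to GNL-Assort, in $(2n/\epsilon)^{O({\sf tw}(G_{\sf Nest})+1)}$ operations.*

This gives the bound $O\big(m^2(2n/\epsilon)^{O({\sf tw}(G_{\sf Nest}))}\big)$ in Theorem 5.3 of Wang et al. (2026). We write ${\sf tw}+1$ so that the bound is meaningful for disjoint nests, and we do not try to optimize the constant in the exponent.

To treat the two problems together, we maximize

$$
\Pi_\lambda(S)=\frac{\Psi(S)}{1+\lambda\sum_{k\in K}V_k(S)^{\gamma_k}},\qquad \lambda\in\{0,1\},\quad r_1,\dots,r_n\ge0.
$$

The case $\lambda=0$ is Aux-Assort, and the case $\lambda=1$ with $r_i=f_i$ is GNL-Assort.

Compute a tree decomposition of $G_{\sf Nest}$ with bags of size at most $b=2\,{\sf tw}(G_{\sf Nest})+2$, and apply Lemma 3.1 with $I=N$ and $H_i={\sf Nest}(i)$. The groups are now sets of products. The boundary $\partial X$ consists of the nests with products both inside and outside $X$, and it has at most $b$ elements.

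An assortment $S\subseteq X$ affects the objective in two ways. It adds to the sums $V_k$ and $W_k$ of the boundary nests. It also fixes what the nests contained in $X$ contribute to the numerator and the denominator, namely

$$
P_X(S)=\sum_{k:\,M_k\subseteq X}\psi_k(S),\qquad Q_X(S)=\lambda\sum_{k:\,M_k\subseteq X}V_k(S)^{\gamma_k}.
$$

Let $\delta=\epsilon/(3n)$. The *label* of a number $x>0$ is $\lfloor(\ln x)/\delta\rfloor$, and the label of $0$ is $-\infty$. Two numbers with the same label are both zero or are within a factor $e^\delta$ of each other. The *signature* of $S$ in $X$ is the vector of labels of

$$
Q_X(S)\qquad\text{and}\qquad V_k(S),\ W_k(S)\quad\text{for }k\in\partial X.
$$

**Algorithm.**

1. Give each singleton the list $\mathcal L(\{i\})=\{\varnothing,\{i\}\}$.
2. When $X$ and $Y$ merge, form the candidates $S\cup T$ with $S\in\mathcal L(X)$ and $T\in\mathcal L(Y)$. For each signature in $X\cup Y$ that occurs, keep one candidate with the largest value of $P_{X\cup Y}$. The candidates kept form $\mathcal L(X\cup Y)$.
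3. Return a member of $\mathcal L(N)$ with the largest value of $\Pi_\lambda$.

### 5.2 Analysis of the Algorithm

The first lemma shows that discarding a candidate costs little, whatever is offered outside its group.

**Lemma 5.2 (Exchange).** *Suppose that $S,S'\subseteq X$ have the same signature in $X$ and that $P_X(S')\ge e^{-\delta}P_X(S)$. Then $\Pi_\lambda(S'\cup T)\ge e^{-3\delta}\,\Pi_\lambda(S\cup T)$ for every $T\subseteq N\setminus X$.*

*Proof:* Each nest is contained in $X$, belongs to $\partial X$, or is disjoint from $X$. Hence

$$
\Pi_\lambda(S\cup T)=
\frac{\displaystyle P_X(S)+\sum_{k\in\partial X}\frac{W_k(S)+W_k(T)}{(V_k(S)+V_k(T))^{1-\gamma_k}}+\sum_{k:\,M_k\cap X=\varnothing}\psi_k(T)}
{\displaystyle 1+Q_X(S)+\lambda\sum_{k\in\partial X}(V_k(S)+V_k(T))^{\gamma_k}+\lambda\sum_{k:\,M_k\cap X=\varnothing}V_k(T)^{\gamma_k}},
$$

and all the terms are nonnegative. Replace $S$ by $S'$. Then $Q_X(S)$ and, for $k\in\partial X$, the sums $V_k(S)+V_k(T)$ and $W_k(S)+W_k(T)$ each change by a factor in $[e^{-\delta},e^{\delta}]$; in particular, zeros stay zero. The exponents $\gamma_k$ and $1-\gamma_k$ lie in $[0,1]$. Thus, each term of the numerator keeps at least a fraction $e^{-2\delta}$ of its value, and each term of the denominator grows by a factor of at most $e^{\delta}$. ∎

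The second lemma shows that the lists are short, whatever the magnitudes of the weights and revenues.

**Lemma 5.3 (Few Signatures).** *For each group $X$ in the merge sequence, the subsets of $X$ have at most $L=m^2(2n/\epsilon)^{6b+3}$ different signatures.*

*Proof:* Suppose that every nonzero value of a quantity lies in an interval $[a,pa]$, where $a$ comes from a fixed set of at most $p$ positive numbers. Then the label of the quantity takes at most

$$
1+p\Big(2+\frac{\ln p}{\delta}\Big)\ \le\ \frac{6np^2}{\epsilon} \tag{1}
$$

values. For $V_k(S)$ and $W_k(S)$, this applies with $p=n$, taking $a$ to be the largest summand. For $Q_X(S)$, it applies with $p=mn$, taking $a$ to be the largest $v_{ik}^{\gamma_k}$ over $i\in S$ and $M_k\subseteq X$. Indeed, each $V_k(S)^{\gamma_k}$ lies between $\max_{i\in S}v_{ik}^{\gamma_k}$ and $n$ times this maximum. Because $|\partial X|\le b$, there are at most $(6n^3/\epsilon)^{2b}\cdot 6m^2n^3/\epsilon\le L$ signatures. ∎

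**Proof of Theorem 5.1:** Let ${\sf OPT}=\max_S\Pi_\lambda(S)$. We claim that after $t$ merges there is an assortment $S_t$ such that

$$
S_t\cap X\in\mathcal L(X)\ \text{ for every current group }X,\qquad \Pi_\lambda(S_t)\ge e^{-3\delta t}\,{\sf OPT}.
$$

For $t=0$, take an optimal assortment. If the next merge joins $X$ and $Y$, then $S_t\cap(X\cup Y)$ is one of the candidates. Obtain $S_{t+1}$ from $S_t$ by replacing this part with the candidate kept for its signature. The other groups are unaffected, and Lemma 5.2, applied to the group $X\cup Y$, gives $\Pi_\lambda(S_{t+1})\ge e^{-3\delta}\Pi_\lambda(S_t)$. This proves the claim. After the last merge, $S_{n-1}\in\mathcal L(N)$, so the output has value at least $e^{-3\delta n}\,{\sf OPT}\ge(1-\epsilon)\,{\sf OPT}$.

Each of the $n-1$ merges has at most $L^2$ candidates. We evaluate each candidate in $O(mn)$ operations and then sort the candidates by signature, for a total of $O\big(nL^2(mn+b\log L)\big)$ operations. Every nest is nonempty and every clique ${\sf Nest}(i)$ has at most $b$ elements, so $m\le nb\le(2n)^b$. The total is therefore $(2n/\epsilon)^{O(b)}$. This bound also covers building the graph, the decomposition, and the merge sequence. ∎

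### 5.3 Adding a Capacity Constraint

Suppose that product $i$ has size $s_i\ge0$, and that an assortment is feasible only if $\sum_{i\in S}s_i\le C$, where $C\ge 0$. Unit sizes give a cardinality constraint.

**Corollary 5.4 (Capacity Constraint).** *Theorem 5.1 also holds when we optimize over the feasible assortments.*

*Proof:* Append the label of $P_X(S)$ to the signature. In Step 2, keep a candidate of least total size for each signature. In Step 3, return the best feasible member of $\mathcal L(N)$. Lemma 5.2 still applies to every replacement, and no replacement increases the total size. If $S_0$ is an optimal feasible assortment, then every $S_t$ is feasible, and the guarantee follows as before.

It remains to count the new labels. If $\psi_k(S)>0$, choose $i\in S$ maximizing $v_{ik}r_i$ and $j\in S$ maximizing $v_{jk}$. Then $\psi_k(S)\in[a,n^2a]$ for $a=v_{ik}r_i/(nv_{jk})^{1-\gamma_k}$. Taking the largest such $a$ over the nests contained in $X$ shows that a nonzero $P_X(S)$ lies in $[a,mn^2a]$, where $a$ is one of at most $mn^2$ numbers. By (1), the lists grow by a factor of at most $6m^2n^5/\epsilon$, which the running time bound absorbs. ∎

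## 6. Conclusion

Both algorithmic results of Wang et al. (2026) follow from merging groups with small boundaries. For the product graph, we record the decisions on the boundary exactly. For the nest graph, it is enough to record two sums for each boundary nest and one further sum for the denominator, each up to a small relative error. The latter argument needs only that the objective is insensitive to such errors, so it may be useful for other choice models with overlapping groups of products.
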